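\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Zeros of Shintani zeta functions]
{On critical zeros of Dirichlet series\\ whose coefficients are\\
class numbers of binary cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Ohno--Nakagawa relation, two linear combinations of Shintani's zeta
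functions of binary cubic forms satisfy self dual functional equations of
degree four. We prove that each of them has infinitely many zeros on the
critical line, and in fact $\gg T^{1/3-\varepsilon}$ such zeros up to height $T$.
The same holds for the self dual series attached to the other integral models.
The main step is the bound $O(N^{2/3+\varepsilon})$ for a smooth sum of $N$
class numbers twisted by $e(c\sqrt n)$, valid for every real $c\neq0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Shintani \cite{shintani} formed Dirichlet series from the class numbers of
integral binary cubic forms, and obtained their analytic continuation together
with a functional equation in matrix form. An identity conjectured by Ohno
\cite{ohno} and proved by Nakagawa \cite{nakagawa} turns this into two scalar
equations, each symmetric under $s\mapsto1-s$. Ohno, Taniguchi and Wakatsuki
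\cite{otw} found such equations for further integral models, and asked what they
reveal about the series. In this paper we use them to prove the analogue of
Hardy's theorem on the zeros of $\zeta(s)$.

We denote by $V$ the space of forms
\[
x(u,v)=x_1u^3+x_2u^2v+x_3uv^2+x_4v^3,
\]
with discriminant
$P(x)=x_2^2x_3^2+18x_1x_2x_3x_4-4x_1x_3^3-4x_2^3x_4-27x_1^2x_4^2$.
The group $\Gamma=\mathrm{SL}_2(\Z)$ acts on $V_\Z=\Z^4$ by substitution, and
$\Gamma_x$ denotes the stabilizer of $x$. By a \emph{weight} we mean a
$\Gamma$-invariant function $\Phi\colon V_\Z\to\R$ which factors through
$V_\Z/mV_\Z$ for some $m\geq1$.

\begin{defn}\label{defn:selfdual}
For a weight $\Phi$ and an integer $n\neq0$, we put
\[
h(\Phi,n)=\sum_{x\in\Gamma\backslash V_\Z,\ P(x)=n}\frac{\Phi(x)}{{}^\#\Gamma_x},
\qquad
\xi_\pm(\Phi,s)=\sum_{n\geq1}\frac{h(\Phi,\pm n)}{n^s},
\]
and
\begin{align*}
D_\pm(\Phi,s)&=\sqrt3\,\xi_+(\Phi,s)\pm\xi_-(\Phi,s),\\
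\gamma_\pm(s)&=\Bigl(\frac{2\cdot3^{3/2}}{\pi^2}\Bigr)^{s}\Gamma(s)\,
\Gamma\Bigl(\frac s2+\frac14\mp\frac16\Bigr)
\Gamma\Bigl(\frac s2+\frac14\mp\frac13\Bigr).
\end{align*}
We call $\Phi$ \emph{self dual} if neither of the series $D_\pm(\Phi,s)$ is
identically zero, and there is $Q>0$ such that both functions
$\Lambda_\pm(\Phi,s)=Q^s\gamma_\pm(s)D_\pm(\Phi,s)$ satisfy
\[
\Lambda_\pm(\Phi,1-s)=\Lambda_\pm(\Phi,s).
\]
\end{defn}

With the numbering of the invariant lattices used in \cite{otw}, let $L_1=V_\Z$ and
\begin{align*}
L_7&=\{x\in V_\Z\mid x_1+x_2+x_3,\ x_2+x_3+x_4\in2\Z\},\\
L_9&=\{x\in V_\Z\mid x_1+x_2+x_4,\ x_1+x_3+x_4\in2\Z\}.
\end{align*}

\begin{thm}[\cite{ohno}, \cite{nakagawa}, \cite{otw}]\label{thm:known}
The characteristic functions of $L_1$, $L_7$ and $L_9$ are self dual, with
$Q=1$, $4$ and $4$ respectively.
\end{thm}

The lattices $L_2,L_8,L_{10}$ of \cite{otw} give the same series up to
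factors without zeros. Other self dual weights are known. Ohno and Taniguchi
\cite[\S1]{ot} treat the remaining four invariant lattices by means of series
$\theta_\pm(s)$ and $\eta_\pm(s)$. These are, up to an exponential factor, the series
$D_\pm(\Phi,s)$ of two self dual weights. Taniguchi and Thorne \cite[\S1]{tt}
give the self dual weight $x\mapsto\sum_{d\mid(M,P(x))}\mu(d)d$ for each
squarefree $M$.

Our main result applies to all of these.

\begin{thm}[Theorem \ref{thm:zeros}]\label{thm:introzeros}
Let $\Phi$ be self dual. Then each of $D_+(\Phi,s)$ and $D_-(\Phi,s)$ has
infinitely many zeros on the line $\re s=1/2$. More precisely, let
$\varepsilon>0$ and let $T$ be large. Then each of them has
$\gg T^{1/3-\varepsilon}$ zeros $1/2+it$ of odd order with $0<t\leq T$,
and at least one with $T\leq t\leq T+T^{5/6+\varepsilon}$.
\end{thm}

Hardy \cite{hardy} proved that $\zeta(s)$ has infinitely many critical zeros.
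His theorem was extended long ago to series of degree two without an Euler
product, for instance to Epstein zeta functions by Potter and Titchmarsh
\cite{pt}. In higher degree the problem is much harder; see the discussion in
\cite[\S1]{bgm}. Even for the degree three series $\zeta(s)^3$, a power saving
in the relevant integral is a recent result of J\"a\"asaari \cite{jaasaari}.
The series in Theorem \ref{thm:introzeros} have degree four and conductor
$432Q^2$. Those for $L_1$ have no Euler product \cite{otw}, and Shintani's
series are not finite sums of Euler products \cite{thorneb}.
Thorne \cite{thornea} computed zeros of $D_\pm$ for $L_1$ numerically, and found
some on the critical line and some off it. Hough and Lee \cite{hl} proved a
subconvex bound on that line. We know of no earlier proof that any of these
series has infinitely many critical zeros. Our lower bound is of course far
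from a positive proportion of all zeros.

To apply Hardy's method in degree four, one needs to bound the sum of $N$
coefficients twisted by $e(c\sqrt n)$ by $o(N^{3/4})$. Here $c$ is determined
by the conductor, and for $L_1$ it is $\pm27^{-1/4}$. We obtain a stronger bound,
with no arithmetic condition on $c$ and no use of the functional equation.

\begin{thm}[Theorem \ref{thm:sum}]\label{thm:introsum}
Let $\Phi$ be any weight, $w\in C_c^\infty((0,\infty))$, and $c\neq0$ a real number.
For any $\varepsilon>0$,
\[
\sum_{n\geq1}h(\Phi,n)\,e(c\sqrt n)\,w(n/N)\ll N^{2/3+\varepsilon}.
\]
\end{thm}

We explain the idea. The forms of positive discriminant whose Hessian has a given
root $z$ in the upper half plane fill a plane in $V_\R$, and on this plane $\sqrt P$ is
a quadratic form. It remains close to a quadratic form in a fairly thick
neighborhood of the plane. This writes our sum as $N^{1/3}$ times an average, over $z$, of
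quadratic exponential sums with about $N^{2/3}$ terms each. The size of such a sum
is governed by a lattice of rank eight. The key observation is that these
lattices are the translates of a single lattice of \emph{complex} binary
cubic forms by an expanding horosphere in $\mathrm{SL}_2(\C)$. A non-divergence
estimate for this group then gives square root cancellation on average.

The non-divergence estimate is proved by the method of integral inequalities of
Eskin, Margulis and Mozes \cite{emm}. Bounding quadratic exponential sums by heights
of lattices is a known technique; see \cite{bghm} and \cite{mw}.
The closest relative of our argument that we know is the recent work of Mao
\cite{mao}, building on Mao and Rallis \cite{mr}. There the symmetric cube of
$\mathrm{SL}_2$ inside a symplectic group gives a theta function which controls
complete cubic exponential sums. That argument takes place on an arithmetic quotient of
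$\mathrm{SL}_2$, whereas our lattice depends on an arbitrary real parameter.
The final detection of sign changes follows Hardy and Littlewood \cite{hardylittlewood}.
\bigskip

The plan of the paper is as follows. In Section \ref{sec:lattices} we introduce
heights of lattices and state the estimate for their averages. Its proof is
postponed to Section \ref{sec:proofheight}. Section \ref{sec:sums} contains the
proof of Theorem \ref{thm:introsum}, and in Section \ref{sec:zeros} we deduce
Theorem \ref{thm:introzeros}.
\bigskip

\noindent
{\bf Notations.}
We write $e(y)=e^{2\pi iy}$. The upper half plane $\HH$ carries the hyperbolic
distance $d(z,z')$ and the measure $d\mu=Y^{-2}dXdY$, where $z=X+iY$.
The standard fundamental domain of $\Gamma$ is $\cF$.
We put $\cB=\{\zeta\in\C\mid|\re\zeta|,|\im\zeta|\leq1/2\}$, and $d\zeta$ is
Lebesgue measure on $\C$. A family of test functions is \emph{bounded} if
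the supports lie in a fixed compact set and each derivative is uniformly bounded.
Implied constants may depend on $\Phi$ and $\varepsilon$.

\section{Lattices of complex binary cubic forms}\label{sec:lattices}

We regard $V_\C$ as a real Euclidean space of dimension $8$, where $\|F\|^2$
is the sum of the squared absolute values of the coefficients of $F$.
For $\zeta\in\C$, $\sigma>0$ and a binary form $F$ of any degree, we put
\[
(n(\zeta)F)(u,v)=F(u+\zeta v,v),\qquad (a_\sigma F)(u,v)=F(\sigma^{-1}u,\sigma v).
\]
These operators come from elements of $\mathrm{SL}_2(\C)$, and they satisfy
\begin{equation}\label{eq:comm}
n(\zeta)n(\zeta')=n(\zeta+\zeta'),\quad a_\sigma a_\tau=a_{\sigma\tau},\quad
n(\zeta)a_\tau=a_\tau n(\tau^{-2}\zeta).
\end{equation}
For a discrete subgroup $A\subset V_\C$ with basis $F_1,\dots,F_j$, we write
$\covol(A)=\|F_1\wedge\dots\wedge F_j\|$, the exterior product being taken over $\R$.
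The zero subgroup has covolume $1$.

\begin{defn}
For a lattice $\cL\subset V_\C$ of rank $8$ and $0\leq j\leq8$, let
$\hgt_j(\cL)$ be the maximum of $\covol(A)^{-1}$ over the subgroups
$A\subset\cL$ of rank $j$. We put $\hgt(\cL)=\max_j\hgt_j(\cL)$.
\end{defn}

\begin{lem}\label{lem:height}
\begin{enumerate}
\item If $g$ lies in a fixed compact subset of $\mathrm{GL}(V_\C)$, then
$\hgt(g\cL)\asymp\hgt(\cL)$.
\item If $0<r\leq1$ and every nonzero vector of $\cL$ has length at least $r$, then
$\hgt(\cL)\ll r^{-8}$.
\item We have $\sum_{F\in\cL}(1+\|F\|)^{-9}\ll\hgt(\cL)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) is clear, and (2) follows from Minkowski's first theorem applied to each
subgroup. Let $\mu_1\leq\dots\leq\mu_8$ be the successive minima of $\cL$.
Then $\hgt_j(\cL)\geq(\mu_1\cdots\mu_j)^{-1}$. For $r\geq1$ the number of
vectors of length at most $r$ is therefore
$\ll\prod_j(1+r/\mu_j)\ll r^8\hgt(\cL)$. A dyadic summation gives (3).
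\end{proof}

The following estimate is proved in Section \ref{sec:proofheight}.

\begin{thm}\label{thm:height}
Let $\varepsilon>0$. For every lattice $\cL\subset V_\C$ of rank $8$ and every
$\sigma\geq1$,
\[
\int_\cB\hgt(a_\sigma n(\zeta)\cL)^{1/2}\,d\zeta\ll\sigma^\varepsilon\hgt(\cL)^{1/2},
\]
where the implied constant depends only on $\varepsilon$.
\end{thm}

\section{Exponential sums of the class numbers}\label{sec:sums}

In this section we prove Theorem \ref{thm:introsum} in the following uniform version.

\begin{thm}\label{thm:sum}
Let $\Phi$ be a weight and $\varepsilon>0$. Uniformly for $N\geq1$, for $c$ in a
compact subset of $\R\setminus\{0\}$, and for $w$ in a bounded subset of
$C_c^\infty((0,\infty))$, we have
\[
S:=\sum_{n\geq1}h(\Phi,n)\,e(c\sqrt n)\,w(n/N)\ll N^{2/3+\varepsilon}.
\]
\end{thm}

The proof is given after Proposition \ref{prop:weyl}. Throughout the section,
implied constants may depend on the compact set and on the bounded set in the theorem.

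We begin with a choice of coordinates. We use the alternating form
\[
\langle x,y\rangle=x_1y_4-\tfrac13x_2y_3+\tfrac13x_3y_2-x_4y_1
\]
and the Hessian
\[
H_x=(x_2^2-3x_1x_3)u^2+(x_2x_3-9x_1x_4)uv+(x_3^2-3x_2x_4)v^2.
\]
For $z=X+iY\in\HH$, let $\ell_z=(u-zv)/\sqrt Y$. If $x\in V_\R$ and $P(x)>0$, then
$H_x$ is positive definite of discriminant $-3P(x)$. Hence
\begin{equation}\label{eq:zx}
H_x=\tfrac12\sqrt{3P(x)}\;|\ell_{z_x}|^2
\end{equation}
for a unique point $z_x\in\HH$. As $\gamma$ runs over $\Gamma$, the point
$z_{\gamma x}$ runs over the images of $z_x$ under the elements of $\Gamma$.

Fix $z\in\HH$ and write $\ell=\ell_z$. Each $x\in V_\R$ has a unique expression
\[
x=\alpha\ell^3+\nu\ell^2\bar\ell+\bar\nu\ell\bar\ell^2+\bar\alpha\bar\ell^3,
\qquad\alpha=\alpha_x\in\C,\quad\nu=\nu_x\in\C.
\]
The Jacobian of $x\mapsto(\alpha,\nu)$ does not depend on $z$, because the forms
$\ell_z$ are permuted transitively, up to scalars of absolute value one,
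by $\mathrm{SL}_2(\R)$.
We put $q(x)=|\alpha|^2-|\nu|^2/3$, and we let $Jx\in V_\R$ be the form with coordinates
$(-i\alpha,-i\nu)$.

\begin{lem}\label{lem:coord}
\begin{enumerate}
\item $P(x)=1728\,q(x)^2+512\re(\bar\alpha\nu^3)-256|\nu|^4$.
\item $\langle x,y\rangle=16\im(\alpha_x\bar\alpha_y-\nu_x\bar\nu_y/3)$, and
$q(x+y)=q(x)+q(y)+\frac18\langle x,Jy\rangle$.
\item If $P(x)>0$, then
\begin{align*}
\sqrt{3P(x)}\,\cosh d(z,z_x)&=8(9|\alpha|^2-|\nu|^2),\\
\sqrt{3P(x)}\,\sinh d(z,z_x)&=16\,|3\alpha\bar\nu-\nu^2|.
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
The substitution $(u,v)\mapsto(\ell,\bar\ell)$ has determinant $2i$. So the
discriminant, the alternating form and the Hessian may be computed from the coefficients
$(\alpha,\nu,\bar\nu,\bar\alpha)$, provided that we multiply by $(2i)^6$, $(2i)^3$ and
$(2i)^2$ respectively. This gives
\[
P(x)=64\bigl(27|\alpha|^4-18|\alpha|^2|\nu|^2+8\re(\bar\alpha\nu^3)-|\nu|^4\bigr),
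\]
which is (1). It also gives the first formula of (2), from which the second follows.
Finally it gives
\[
H_x=4(9|\alpha|^2-|\nu|^2)|\ell|^2+8\re\bigl((3\alpha\bar\nu-\nu^2)\ell^2\bigr).
\]
Thus the eigenvalues of $H_x$ relative to $|\ell|^2$ are
$4(9|\alpha|^2-|\nu|^2)\pm8|3\alpha\bar\nu-\nu^2|$. By \eqref{eq:zx} they are also
$\frac12\sqrt{3P(x)}\exp(\pm d(z,z_x))$. This proves (3).
\end{proof}

We next write $S$ as an integral over $\cF$. We may assume that $N$ is large, and we put
\[
R=N^{1/12},\qquad\delta=R^{-2}.
\]
Fix a nonnegative $K_0\in C_c^\infty(\R)$, supported in $[-1,1]$, with $K_0(0)>0$. Let
\[
K(z,z')=C_\delta\,\delta^{-2}K_0\bigl(\delta^{-2}\sinh^2d(z,z')\bigr),
\]
where $C_\delta\asymp1$ is chosen so that $\int_\HH K(z,z')\,d\mu(z)=1$. We put
\[
f(x)=\Phi(x)\,e\bigl(c\sqrt{P(x)}\bigr)\,w(P(x)/N),\qquad
\Theta(z)=\sum_{x\in V_\Z,\ P(x)>0}f(x)K(z,z_x).
\]
The function $f$ is $\Gamma$-invariant, and its support consists of finitely many
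orbits. The translates of $\cF$ by the elements of $\Gamma$ cover $\HH$ twice.
So unfolding gives
\begin{equation}\label{eq:unfold}
2S=\int_\cF\Theta(z)\,d\mu(z).
\end{equation}
We cut $\cF$ at height $Y_0=C_0R^2$, where $C_0$ is a large constant. Let $m$ be a
period of $\Phi$.

\begin{prop}\label{prop:cusp}
If $C_0$ is large enough, then
\[
\int_{z\in\cF,\ Y>Y_0}\Theta(z)\,d\mu(z)\ll N^{1/2}.
\]
\end{prop}
\begin{proof}
Let $\Gamma_\infty$ be the group generated by $x(u,v)\mapsto x(u+v,v)$. This
generator sends $z_x$ to $z_x-1$. Hence the integral equals
\begin{equation}\label{eq:cusp}
\sum_{x\in\Gamma_\infty\backslash V_\Z,\ P(x)>0}f(x)\,\psi(\im z_x),
\end{equation}
where
\[
\psi(Y')=\int_{\im z>Y_0}K(z,iY')\,d\mu(z)=\int_{\im z>Y_0/Y'}K(z,i)\,d\mu(z).
\]
The function $\psi$ is nondecreasing, takes values in $[0,1]$, and vanishes
for $Y'\leq Y_0/2$.

Suppose that $x$ contributes to \eqref{eq:cusp}. Then $P(x)\asymp R^{12}$, and
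\eqref{eq:zx} gives
\[
0<x_2^2-3x_1x_3=\frac{\sqrt{3P(x)}}{2\im z_x}\ll\frac{R^4}{C_0}.
\]
The identity
\[
4(x_2^2-3x_1x_3)^3=(2x_2^3-9x_1x_2x_3+27x_1^2x_4)^2+27x_1^2P(x)
\]
shows that $x_1^2\ll C_0^{-3}$. For large $C_0$ we therefore have $x_1=0$ and
$0<|x_2|^3\ll C_0^{-3/2}R^6$. The orbits of such forms under $\Gamma_\infty$ are
represented by those with $0\leq x_3<2|x_2|$. For them,
\[
P(x)=x_2^2x_3^2-4x_2^3x_4,\qquad\im z_x=\frac{\sqrt{3P(x)}}{2x_2^2}.
\]

Fix $x_2$, $x_3$ and a residue $r$ modulo $m$, and write $x_4=r+mj$. Then $\Phi(x)$ does not
depend on $j$, and $w(P(x)/N)\psi(\im z_x)$ has total variation $O(1)$ as a function of $j$.
The derivative of the phase $c\sqrt{P(x)}$ with respect to $j$ is
$-2cmx_2^3/\sqrt{P(x)}$. In the range $P(x)\asymp N$ it is monotone and has absolute value
$\asymp|x_2|^3R^{-6}$, which is at most $1/2$ if $C_0$ is large.

The Kusmin--Landau inequality \cite[Theorem 2.1]{gk} says that $\sum e(\phi(j))\ll1/\rho$
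over any interval on which $\phi'$ is monotone and $\rho\leq|\phi'|\leq1/2$.
With partial summation, it shows that the sum over $j$ is $O(R^6|x_2|^{-3})$.
Hence \eqref{eq:cusp} is $\ll R^6\sum_{x_2\neq0}|x_2|^{-2}\ll N^{1/2}$.
\end{proof}

We fix such a $C_0$. Let $M=mV_\Z$, and let
\[
M^*=m^{-1}\{y\in V_\Z\mid y_2,y_3\in3\Z\}
\]
be its dual lattice with respect to $\langle\ ,\ \rangle$. We put
\[
\lambda=3\sqrt3\,c,\qquad\cL=M^*+i\lambda M\subset V_\C.
\]
Since $\lambda\neq0$, this is a lattice of rank $8$. It does not depend on $z$ or $N$.

\begin{prop}\label{prop:weyl}
For $z=X+iY\in\HH$ and $\sigma=R/\sqrt Y$, we have
\[
\Theta(z)\ll R^8\,\hgt(a_\sigma n(\bar z)\cL)^{1/2}.
\]
\end{prop}
\begin{proof}
We first replace the phase by a quadratic form. Let $x\in V_\R$ be such that
$w(P(x)/N)K(z,z_x)\neq0$. By Lemma \ref{lem:coord} (3),
\[
\delta\geq\tanh d(z,z_x)=\frac{2|3\alpha\bar\nu-\nu^2|}{9|\alpha|^2-|\nu|^2}
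\geq\frac{2|\nu|}{3|\alpha|+|\nu|}
\]
and $9|\alpha|^2-|\nu|^2\asymp R^6$. Hence $|\alpha|\asymp R^3$ and $|\nu|\ll R$.
Write $\alpha=R^3\alpha'$ and $\nu=R\nu'$. Then
$q(x)=R^6q'$ with $q'=|\alpha'|^2-\delta^2|\nu'|^2/3$, and Lemma \ref{lem:coord} gives
\begin{align*}
P':=P(x)/N&=1728q'^2+512\,\delta^3\re(\bar\alpha'\nu'^3)-256\,\delta^4|\nu'|^4,\\
\delta^{-2}\sinh^2d(z,z_x)&=\frac{256\,|3\alpha'\bar\nu'-\delta\nu'^2|^2}{3P'},\\
\sqrt{P(x)}-24\sqrt3\,q(x)
&=\frac{512\re(\bar\alpha'\nu'^3)-256\,\delta|\nu'|^4}{\sqrt{P'}+24\sqrt3\,q'}.
\end{align*}
In the region $|\alpha'|\asymp1$, $|\nu'|\ll1$, all three expressions are smooth in
$(\alpha',\nu')$, and their derivatives are bounded uniformly in $\delta$. Therefore
\[
\Theta(z)=R^4\sum_{x\in V_\Z}\Phi(x)E(x),\qquad
E(x)=e\bigl(8\lambda q(x)\bigr)\,\varphi(\alpha_x/R^3,\nu_x/R),
\]
where $\varphi$ lies in a bounded subset of $C_c^\infty(\C^2)$ which is independent of
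$z$ and $N$.

As $\Phi$ is constant on the cosets of $M$, it suffices to bound
$\Sigma=\sum_{x\in x_0+M}E(x)$ for each $x_0\in V_\Z$. We have
\[
|\Sigma|^2=\sum_{b\in M}\ \sum_{x\in x_0+M}E(x+b)\overline{E(x)}.
\]
Only those $b$ with
\begin{equation}\label{eq:bsize}
|\alpha_b|\ll R^3,\qquad|\nu_b|\ll R
\end{equation}
contribute. By Lemma \ref{lem:coord} (2), the summand is
\[
e(8\lambda q(b))\;e(\langle x,\lambda Jb\rangle)\;\varphi_b(\alpha_x/R^3,\nu_x/R),
\]
where the functions $\varphi_b$ again form a bounded family. We apply Poisson summation
in $x$. The form $y-\lambda Jb$ has coordinates
$(\alpha_y+i\lambda\alpha_b,\ \nu_y+i\lambda\nu_b)$. So the formula for
$\langle\ ,\ \rangle$ in Lemma \ref{lem:coord} (2) and the decay of the Fourier transform
of $\varphi_b$ give
\begin{equation}\label{eq:poisson}
|\Sigma|^2\ll R^8\sum_{b}\sum_{y\in M^*}
\bigl(1+R^3|\alpha_y+i\lambda\alpha_b|+R|\nu_y+i\lambda\nu_b|\bigr)^{-9},
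\end{equation}
where $b\in M$ is subject to \eqref{eq:bsize}.

Now put $F=y+i\lambda b\in\cL$, and write
$F=F_1\ell^3+F_2\ell^2\bar\ell+F_3\ell\bar\ell^2+F_4\bar\ell^3$. Then
\begin{align*}
F_1&=\alpha_y+i\lambda\alpha_b,&\bar F_4&=F_1-2i\lambda\alpha_b,\\
F_2&=\nu_y+i\lambda\nu_b,&\bar F_3&=F_2-2i\lambda\nu_b.
\end{align*}
By \eqref{eq:bsize}, the quantity
\[
\|F\|_z:=R^3|F_1|+R|F_2|+R^{-1}|F_3|+R^{-3}|F_4|
\]
is $\ll1+R^3|F_1|+R|F_2|$. The map $(b,y)\mapsto F$ is injective, so
\eqref{eq:poisson} yields
\begin{equation}\label{eq:latticesum}
|\Sigma|^2\ll R^8\sum_{F\in\cL}(1+\|F\|_z)^{-9}.
\end{equation}

It remains to identify the norm. By definition, $\|F\|_z$ is the sum of the absolute values of
the coefficients of $F$ as a form in the variables $R^{-1}\ell$ and $R\bar\ell$.
Put $u'=\sigma(u-\bar zv)$ and $v'=\sigma^{-1}v$. Then
\[
R\bar\ell=u',\qquad R^{-1}\ell=R^{-2}u'-2iv'.
\]
This change of variables and its inverse are bounded. Moreover
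$F(u,v)=(a_\sigma n(\bar z)F)(u',v')$. Hence
$\|F\|_z\asymp\|a_\sigma n(\bar z)F\|$. By \eqref{eq:latticesum} and
Lemma \ref{lem:height} (3) we obtain
$\Sigma\ll R^4\hgt(a_\sigma n(\bar z)\cL)^{1/2}$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
We first note that
\begin{equation}\label{eq:unipotent}
\hgt(n(\zeta)\cL)\ll1\qquad\text{uniformly for all }\zeta\in\C.
\end{equation}
Indeed, the coefficients of any $F\in\cL$ lie in $m^{-1}\Z+i\lambda m\Z$. If $F\neq0$,
then $n(\zeta)$ does not change the first nonzero one among the coefficients of
$u^3,u^2v,uv^2,v^3$. Hence $\|n(\zeta)F\|\geq\min(m^{-1},|\lambda|m)$, and
Lemma \ref{lem:height} (2) applies.

The part of $\cF$ with $Y\leq Y_0$ is covered by the squares $\cB+ij$, where $j$ is an integer and
$1\leq j\leq Y_0+1$. If $z$ lies in this part and in $\cB+ij$, then $Y\asymp j$ and
$\bar z=\zeta-ij$ with $\zeta\in\cB$. Since $Y\leq C_0R^2$, we also have
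$R/\sqrt Y\asymp\sigma_j:=\max(1,R/\sqrt j)$. Proposition \ref{prop:weyl} and
Lemma \ref{lem:height} (1) now give
\[
\int_{z\in\cF,\ Y\leq Y_0}|\Theta(z)|\,d\mu(z)
\ll R^8\sum_{j\geq1}\frac1{j^2}\int_\cB
\hgt\bigl(a_{\sigma_j}n(\zeta)\,n(-ij)\cL\bigr)^{1/2}d\zeta.
\]
By Theorem \ref{thm:height} and \eqref{eq:unipotent}, each integral on the right is
$O(R^\varepsilon)$. Since $R^8=N^{2/3}$, the theorem follows from \eqref{eq:unfold} and
Proposition \ref{prop:cusp}.
\end{proof}

\section{Zeros on the critical line}\label{sec:zeros}

In this section $\Phi$ is self dual, and we omit it from the notation.
We use the standard analytic properties of the series $\xi_\pm(s)$: they converge
absolutely for $\re s>1$, they continue holomorphically to $\C$ except for at most simple poles
at $s=1$ and $5/6$, and they have polynomial growth in vertical strips.
These come from Shintani's integral representation \cite{shintani}; for general
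weights see \cite{sato} and \cite{tt}.

\begin{defn}
For $t\geq1$, let $\vartheta_\pm(t)$ be a continuous branch of the argument of
$Q^s\gamma_\pm(s)$ at $s=1/2+it$. We put
\[
Z_\pm(t)=e^{i\vartheta_\pm(t)}D_\pm(1/2+it).
\]
\end{defn}

The function $Z_\pm(t)$ is a positive multiple of $\Lambda_\pm(1/2+it)$. It is
real, by the functional equation and because the coefficients are real. Its
sign changes are exactly the critical zeros of $D_\pm$ of odd order.

Theorem \ref{thm:sum} concerns only positive discriminants. The next lemma shows
that this is enough for both signs.

\begin{lem}\label{lem:phase}
For $t\geq1$,
\[
2\sqrt3\,e^{i\vartheta_+(t)}\xi_+(1/2+it)=Z_+(t)-iZ_-(t)+O(t^{-1}).
\]
\end{lem}
\begin{proof}
The product $\gamma_+(1/2+it)\overline{\gamma_-(1/2+it)}$ is a positive multiple of
\[
\Gamma\bigl(\tfrac13+\tfrac{it}2\bigr)\Gamma\bigl(\tfrac23-\tfrac{it}2\bigr)
\Gamma\bigl(\tfrac16+\tfrac{it}2\bigr)\Gamma\bigl(\tfrac56-\tfrac{it}2\bigr)
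=\frac{2\pi^2}{\sqrt3/2+i\sinh\pi t}.
\]
Hence $e^{i(\vartheta_+(t)-\vartheta_-(t))}=-i+O(e^{-\pi t})$. The lemma follows from
$2\sqrt3\,\xi_+=D_++D_-$ and polynomial growth.
\end{proof}

Let $T$ be large. Consider
$\frac1{2\pi i}\int_{(2)}\xi_\pm(s+\omega)\Gamma(\omega)T^{B\omega}d\omega$ at $s=1/2+it$,
and move the contour to $\re\omega=-1/2$. The residues from the poles of $\xi_\pm$ are
exponentially small when $t\asymp T$. If $B$ is a large enough constant, we obtain
\begin{equation}\label{eq:truncate}
\xi_\pm(1/2+it)=\sum_{n\geq1}\frac{h(\pm n)}{n^{1/2+it}}\,e^{-n/T^B}+O(T^{-1})
\qquad(T/4\leq t\leq4T).
\end{equation}
We fix a smooth function $W\colon\R\to[0,1]$ which is supported in $[1/4,4]$ and equal to $1$ on $[1/2,3]$.

\begin{prop}\label{prop:fourier}
For any $\varepsilon>0$, uniformly for $|\eta|\leq1$,
\[
G_\pm(\eta):=\int Z_\pm(t)\,W(t/T)\,e^{i\eta t}\,dt\ll T^{5/6+\varepsilon}.
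\]
\end{prop}
\begin{proof}
Let
\[
G(\eta)=\int e^{i\vartheta_+(t)}\xi_+(1/2+it)\,W(t/T)\,e^{i\eta t}\,dt.
\]
By Lemma \ref{lem:phase}, and since $Z_\pm$ are real,
\begin{align*}
2\sqrt3\,G(\eta)&=G_+(\eta)-iG_-(\eta)+O(1),\\
2\sqrt3\,\overline{G(-\eta)}&=G_+(\eta)+iG_-(\eta)+O(1).
\end{align*}
So it suffices to bound $G(\eta)$.

Stirling's formula gives
\[
\vartheta_+(t)=2t\log(t/e)+t\log C+\rho(t),\qquad C=3^{3/2}Q/\pi^2,
\]
where $\rho^{(j)}(t)\ll_jt^{-j}$ for all $j\geq0$. Put $t_n=(ne^{-\eta}/C)^{1/2}$.
By \eqref{eq:truncate},
\[
G(\eta)=\sum_{n\geq1}\frac{h(n)}{\sqrt n}\,e^{-n/T^B}I_n+O(1),
\]
where
\[
I_n=\int W(t/T)\,e^{i\rho(t)}\exp\Bigl(2it\log\frac{t}{e\,t_n}\Bigr)dt.
\]
The phase has derivative $2\log(t/t_n)$. If $t_n/T\notin[1/8,8]$, repeated integration by parts
gives $I_n\ll_AT^{-A}$ for every $A$. At the cost of an error $O(1)$, we may therefore insert a fixed
smooth cutoff which restricts $n/T^2$ to a compact subset of $(0,\infty)$.

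For the remaining $n$, the substitution $t=t_nr$ gives
\[
I_n=t_ne^{-2it_n}\int W(t_nr/T)\,e^{i\rho(t_nr)}\,e^{2it_n(r\log r-r+1)}\,dr.
\]
The function $r\log r-r+1$ has a single critical point, at $r=1$. This point is
nondegenerate and the critical value is $0$. The amplitude is a smooth function of $r$ and $t_n/T$
with bounded derivatives. By the method of stationary phase \cite[Chapter VIII, \S1]{stein},
the last integral is $T^{-1/2}$ times a smooth function of $t_n/T$ whose derivatives are
bounded uniformly in $T$ and $\eta$. Finally,
\[
e^{-2it_n}=e(c\sqrt n),\qquad c=-(3^{3/2}Qe^{\eta})^{-1/2}.
\]
We conclude that
\[
G(\eta)=T^{-1/2}\sum_{n\geq1}h(n)\,e(c\sqrt n)\,w(n/T^2)+O(1),
\]
where $w=w_{T,\eta}$ lies in a bounded subset of $C_c^\infty((0,\infty))$ and $c$ lies in
a compact subset of $\R\setminus\{0\}$. By Theorem \ref{thm:sum}, the sum is
$O(T^{4/3+\varepsilon})$.
\end{proof}

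We now fix a sign and write $Z$, $D$ for $Z_\pm$, $D_\pm$.
For $T^{1/2}\leq H\leq T^{9/10}$ and $y\in\R$, we put
\begin{align*}
I(y)&=\int Z(t)\,W(t/T)\,e^{-(t-y)^2/H^2}dt,\\
I^*(y)&=\int|Z(t)|\,W(t/T)\,e^{-(t-y)^2/H^2}dt.
\end{align*}

\begin{lem}\label{lem:local}
\begin{enumerate}
\item For any $\varepsilon>0$, we have $I(y)\ll T^{5/6+\varepsilon}$ and
$\int_\R I(y)^2dy\ll HT^{5/3+\varepsilon}$.
\item If $T\leq y\leq2T$, then $I^*(y)\gg H$.
\end{enumerate}
\end{lem}
\begin{proof}
By Fourier inversion for the Gaussian,
\[
I(y)=\frac H{2\sqrt\pi}\int_\R e^{-H^2\eta^2/4}\,G_\pm(\eta)\,e^{-i\eta y}\,d\eta.
\]
Since $G_\pm(\eta)$ is bounded by a power of $T$, the range $|\eta|>1$ is negligible. So
(1) follows from Proposition \ref{prop:fourier} and Plancherel's theorem.

Write $D(s)=\sum b_nn^{-s}$, and fix $n_0$ with $b_{n_0}\neq0$. Then
\[
I^*(y)\geq\Bigl|\int D(1/2+it)\,n_0^{it}\,W(t/T)\,e^{-(t-y)^2/H^2}dt\Bigr|.
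\]
We insert \eqref{eq:truncate} and then remove the factor $W(t/T)$. Both steps cost
$O(1)$, because $H\leq T^{9/10}$ and $y\in[T,2T]$. The integral becomes
\[
\sqrt\pi H\sum_{n\geq1}\frac{b_n}{\sqrt n}\,e^{-n/T^B}\Bigl(\frac{n_0}n\Bigr)^{iy}
\exp\Bigl(-\frac{H^2}4\log^2\frac n{n_0}\Bigr)+O(1).
\]
The term $n=n_0$ has absolute value $\asymp H$, and the other terms contribute $O(1)$ in total.
This proves (2).
\end{proof}

\begin{thm}\label{thm:zeros}
Let $\Phi$ be self dual and let $D$ be either of $D_\pm(\Phi,s)$. Let $\mathcal Z$ be the
set of $t>0$ such that $1/2+it$ is a zero of $D$ of odd order. For any $\varepsilon>0$,
the following hold as $T\to\infty$.
\begin{enumerate}
\item The interval $[T,T+T^{5/6+\varepsilon}]$ meets $\mathcal Z$.
\item Every $y\in[T,2T]$ outside a set of measure $o(T)$ is within
$T^{2/3+\varepsilon}$ of a point of $\mathcal Z$.
\item ${}^\#(\mathcal Z\cap(0,T])\gg T^{1/3-\varepsilon}$.
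\end{enumerate}
\end{thm}
\begin{proof}
We may assume $\varepsilon<1/10$. Call $y\in[T,2T]$ \emph{bad} if $Z$ does not change sign in
$[y-H\log T,\,y+H\log T]$. The part of $I^*(y)$ coming from outside this interval is $O(1)$, by
polynomial growth. So for bad $y$, Lemma \ref{lem:local} (2) gives
\begin{equation}\label{eq:bad}
|I(y)|=I^*(y)+O(1)\gg H.
\end{equation}
We use Lemma \ref{lem:local} (1) with $\varepsilon/4$ in place of $\varepsilon$.

If $H=T^{5/6+\varepsilon/2}$, then \eqref{eq:bad} contradicts the pointwise bound, and no
$y$ is bad. Taking $y=T+H\log T$, we get (1).

If $H=T^{2/3+\varepsilon/2}$, then \eqref{eq:bad} and the mean square bound show that the
set of bad $y$ has measure
\[
\ll H^{-2}\cdot HT^{5/3+\varepsilon/4}=T^{1-\varepsilon/4}.
\]
This proves (2).

By (2), the intervals of length $2T^{2/3+\varepsilon}$ centered at the points of
$\mathcal Z\cap(0,3T]$ cover at least half of $[T,2T]$. Hence there are
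$\gg T^{1/3-\varepsilon}$ such points. Replacing $T$ by $T/3$ gives (3).
\end{proof}

\section{Proof of Theorem \ref{thm:height}}\label{sec:proofheight}

We follow the scheme of \cite[\S5]{emm}. What is special to binary cubic forms is
Lemma \ref{lem:wedge}, which allows the exponent $1/2$ with only a logarithmic loss.
Let $S^k$ be the space of complex binary forms of degree $k$, with the Euclidean norm of the
coefficients, and let $\overline{S^k}$ be the complex conjugate representation of
$\mathrm{SL}_2(\C)$. In this section $\tau\geq2$ and
\[
g_\zeta=a_\tau n(\zeta),\qquad\zeta\in2\cB.
\]

\begin{lem}\label{lem:forms}
For $0\leq k\leq4$ and $0\neq F\in S^k$,
\[
\int_{2\cB}\|g_\zeta F\|^{-1/2}d\zeta\ll(\tau^{-2}\log\tau)^{k/4}\,\|F\|^{-1/2},
\]
with an absolute implied constant.
\end{lem}
\begin{proof}
The case $k=0$ is trivial. Let $l=pu+rv$ be a linear form of norm $1$. Then
\[
\|g_\zeta l\|^2=\tau^{-2}|p|^2+\tau^2|r+\zeta p|^2.
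\]
If $|p|\leq1/4$, then $|r+\zeta p|\geq1/2$ on $2\cB$. Otherwise
$\|g_\zeta l\|^2\gg\tau^2(\tau^{-4}+|\zeta+r/p|^2)$. In both cases
\[
\int_{2\cB}\|g_\zeta l\|^{-2}d\zeta\ll\tau^{-2}\log\tau.
\]
By compactness, $\|l_1\cdots l_k\|\asymp\|l_1\|\cdots\|l_k\|$ for all linear forms
$l_1,\dots,l_k$. We may assume by homogeneity that $F=l_1\cdots l_k$ with $\|l_i\|=1$. Then
$\|g_\zeta F\|\asymp\prod_i\|g_\zeta l_i\|$. Since $k\leq4$, H\"older's inequality with
exponent $4$ for each factor gives the result.
\end{proof}

\begin{lem}\label{lem:wedge}
There is an absolute constant $C_1\geq2$ such that for $0\leq j\leq8$ and every nonzero
$\mathbf v\in\bigwedge^j_\R V_\C$,
\[
\frac14\int_{2\cB}\|g_\zeta\mathbf v\|^{-1/2}d\zeta\leq C_1(\log\tau)\,\|\mathbf v\|^{-1/2}.
\]
\end{lem}
\begin{proof}
The complexification of the real representation $V_\C$ is $S^3\oplus\overline{S^3}$.
The exterior powers of $S^3$ are
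\[
S^0,\qquad S^3,\qquad S^4\oplus S^0,\qquad S^3,\qquad S^0.
\]
So the complexification of $\bigwedge^j_\R V_\C$ is a direct sum of representations
$S^k\otimes\overline{S^{k'}}$ with $k,k'\leq4$. Passing to the largest component of $\mathbf v$, we may
assume that $\mathbf v\in S^k\otimes\overline{S^{k'}}$. By complex conjugation we may also assume that
$k\geq k'$.

The operator $g_\zeta^{-1}$ has norm $O(\tau^{k'})$ on $\overline{S^{k'}}$. Hence
\[
\|(g_\zeta\otimes\bar g_\zeta)\mathbf v\|\gg\tau^{-k'}\|(g_\zeta\otimes1)\mathbf v\|.
\]
Write $\mathbf v=\sum_iF_i\otimes e_i$, where $(e_i)$ is the basis of monomials. Let
$F$ be one of the $F_i$ of largest norm. Then $\|F\|\gg\|\mathbf v\|$ and
$\|(g_\zeta\otimes1)\mathbf v\|\geq\|g_\zeta F\|$. By Lemma \ref{lem:forms}, the integral is
\[
\ll\tau^{(k'-k)/2}(\log\tau)^{k/4}\|\mathbf v\|^{-1/2}\ll(\log\tau)\|\mathbf v\|^{-1/2}.
\qedhere
\]
\end{proof}

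For a function $\phi$ on lattices, we put
\[
(\cA\phi)(\cL)=\frac14\int_{2\cB}\phi(g_\zeta\cL)\,d\zeta.
\]
We choose $\omega=\omega(\tau)\geq1$ such that $g_\zeta$ and $g_\zeta^{-1}$ have operator norm
at most $\omega$ on every $\bigwedge^j_\R V_\C$, for all $\zeta\in2\cB$.

\begin{lem}\label{lem:system}
For $0<j<8$,
\[
\cA(\hgt_j^{1/2})\leq C_1(\log\tau)\hgt_j^{1/2}
+\omega\max_{1\leq i\leq\min(j,8-j)}(\hgt_{j-i}\hgt_{j+i})^{1/4}.
\]
\end{lem}
\begin{proof}
Let $A\subset\cL$ be a subgroup of rank $j$ with $\covol(A)^{-1}=\hgt_j(\cL)$. It is primitive.

Suppose first that $\covol(A')\geq\omega^2\covol(A)$ for every other primitive subgroup
$A'$ of rank $j$. Then $\hgt_j(g_\zeta\cL)=\covol(g_\zeta A)^{-1}$ for all $\zeta\in2\cB$, and
the assertion follows from Lemma \ref{lem:wedge}.

Otherwise there is a primitive $A'\neq A$ of rank $j$ with $\covol(A')<\omega^2\covol(A)$.
The groups $A\cap A'$ and $A+A'$ have ranks $j-i$ and $j+i$ for some $i\geq1$.
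The standard inequality
\[
\covol(A\cap A')\covol(A+A')\leq\covol(A)\covol(A')
\]
(see \cite[Lemma 5.6]{emm}) gives
$\hgt_j(\cL)^2\leq\omega^2\hgt_{j-i}(\cL)\hgt_{j+i}(\cL)$. So for every $\zeta\in2\cB$,
\[
\hgt_j(g_\zeta\cL)\leq\omega\hgt_j(\cL)\leq\omega^2\bigl(\hgt_{j-i}(\cL)\hgt_{j+i}(\cL)\bigr)^{1/2}.
\]
Taking square roots and averaging, we again get the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Fix $\tau\geq2$ so large that $C_1\log\tau+1\leq\tau^\varepsilon$. Put $\kappa=1/(7\omega)$ and
\[
\phi_j=\kappa^{j(8-j)}\hgt_j^{1/2},\qquad\phi=\sum_{j=0}^8\phi_j.
\]
Then $\phi\asymp\hgt^{1/2}$, with constants depending only on $\varepsilon$.
The exponent $j(8-j)$ exceeds the mean of its values at $j-i$ and $j+i$ by $i^2$. Hence, for $i\geq1$,
\[
\kappa^{j(8-j)}(\hgt_{j-i}\hgt_{j+i})^{1/4}=\kappa^{i^2}(\phi_{j-i}\phi_{j+i})^{1/2}\leq\kappa\phi.
\]
The functions $\phi_0$ and $\phi_8$ are invariant under $g_\zeta$, and $C_1\log\tau\geq1$.
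Summing the inequalities of Lemma \ref{lem:system}, we obtain
\[
\cA\phi\leq C_1(\log\tau)\phi+7\omega\kappa\phi\leq\tau^\varepsilon\phi.
\]
Therefore $\cA^k\phi\leq\tau^{k\varepsilon}\phi$ for every $k\geq1$.

By \eqref{eq:comm}, $(\cA^k\phi)(\cL)$ is the mean of
\[
\phi\bigl(a_{\tau^k}\,n(\zeta_1+\tau^{-2}\zeta_2+\dots+\tau^{-2(k-1)}\zeta_k)\cL\bigr)
\]
over $\zeta_1,\dots,\zeta_k\in2\cB$. The real and imaginary parts of
$\tau^{-2}\zeta_2+\dots+\tau^{-2(k-1)}\zeta_k$ are at most $1/3$ in absolute value.
So for fixed $\zeta_2,\dots,\zeta_k$, the argument of $n$ covers $\cB$ as $\zeta_1$ runs over $2\cB$.
It follows that
\[
\int_\cB\phi(a_{\tau^k}n(\zeta)\cL)\,d\zeta\leq4(\cA^k\phi)(\cL)\leq4\tau^{k\varepsilon}\phi(\cL).
\]
This is the theorem for $\sigma=\tau^k$. For general $\sigma\geq1$, choose $k\geq1$ with
$\tau^{k-1}\leq\sigma<\tau^k$, and apply Lemma \ref{lem:height} (1) to $a_{\sigma/\tau^k}$.
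\end{proof}

\begin{thebibliography}{BGHM}

\bibitem[BGM]{bgm}
J.W. Bober, Z.~Ge and M.B. Milinovich.
\newblock Biases in gaps between zeros of Dirichlet $L$-functions.
\newblock Preprint, arXiv:2610.31744.

\bibitem[BGHM]{bghm}
P.~Buterus, F.~G\"otze, T.~Hille and G.~Margulis.
\newblock Distribution of values of quadratic forms at integral points.
\newblock {\em Invent. Math.}, 227:857--961, 2022.

\bibitem[EMM]{emm}
A.~Eskin, G.~Margulis and S.~Mozes.
\newblock Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture.
\newblock {\em Ann. of Math.}, 147:93--141, 1998.

\bibitem[GK]{gk}
S.W. Graham and G.~Kolesnik.
\newblock {\em Van der Corput's method of exponential sums}.
\newblock Cambridge University Press, 1991.

\bibitem[H]{hardy}
G.H. Hardy.
\newblock Sur les z\'eros de la fonction $\zeta(s)$ de Riemann.
\newblock {\em C. R. Acad. Sci. Paris}, 158:1012--1014, 1914.

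\bibitem[HaL]{hardylittlewood}
G.H. Hardy and J.E. Littlewood.
\newblock The zeros of Riemann's zeta-function on the critical line.
\newblock {\em Math. Z.}, 10:283--317, 1921.

\bibitem[HoL]{hl}
R.~Hough and E.H. Lee.
\newblock Subconvexity of Shintani's zeta function.
\newblock {\em Trans. Amer. Math. Soc.}, 375:8277--8295, 2022.

\bibitem[J]{jaasaari}
J.~J\"a\"asaari.
\newblock On the cubic moment of Hardy's function.
\newblock Preprint, arXiv:2612.45375.

\bibitem[M]{mao}
Z.~Mao.
\newblock Cubic exponential sums over number fields: first moment and sign changes.
\newblock Preprint, arXiv:2612.29720.

\bibitem[MR]{mr}
Z.~Mao and S.~Rallis.
\newblock On a cubic lifting.
\newblock {\em Israel J. Math.}, 112, 1999.

\bibitem[MW]{mw}
J.~Marklof and M.~Welsh.
\newblock Bounds for theta sums in higher rank I.
\newblock arXiv:2108.01040.

\bibitem[N]{nakagawa}
J.~Nakagawa.
\newblock On the relations among the class numbers of binary cubic forms.
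\newblock {\em Invent. Math.}, 134:101--138, 1998.

\bibitem[O]{ohno}
Y.~Ohno.
\newblock A conjecture on coincidence among the zeta functions associated with the space of binary cubic forms.
\newblock {\em Amer. J. Math.}, 119:1083--1094, 1997.

\bibitem[OT]{ot}
Y.~Ohno and T.~Taniguchi.
\newblock Relations among Dirichlet series whose coefficients are class numbers of binary cubic forms II.
\newblock {\em Math. Res. Lett.}, 21:363--378, 2014.

\bibitem[OTW]{otw}
Y.~Ohno, T.~Taniguchi and S.~Wakatsuki.
\newblock Relations among Dirichlet series whose coefficients are class numbers of binary cubic forms.
\newblock {\em Amer. J. Math.}, 131:1525--1541, 2009. arXiv:0711.0499.

\bibitem[PT]{pt}
H.S.A. Potter and E.C. Titchmarsh.
\newblock The zeros of Epstein's zeta-functions.
\newblock {\em Proc. London Math. Soc.}, 39:372--384, 1935.

\bibitem[Sa]{sato}
F.~Sato.
\newblock On functional equations of zeta distributions.
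\newblock {\em Adv. Stud. Pure Math.}, 15:465--508, 1989.

\bibitem[Sh]{shintani}
T.~Shintani.
\newblock On Dirichlet series whose coefficients are class numbers of integral binary cubic forms.
\newblock {\em J. Math. Soc. Japan}, 24:132--188, 1972.

\bibitem[St]{stein}
E.M. Stein.
\newblock {\em Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}.
\newblock Princeton University Press, 1993.

\bibitem[TT]{tt}
T.~Taniguchi and F.~Thorne.
\newblock Orbital $L$-functions for the space of binary cubic forms.
\newblock {\em Canad. J. Math.}, 65:1320--1383, 2013.

\bibitem[T1]{thornea}
F.~Thorne.
\newblock Analytic properties of Shintani zeta functions.
\newblock {\em RIMS K\^oky\^uroku}, Kyoto University.

\bibitem[T2]{thorneb}
F.~Thorne.
\newblock Shintani's zeta function is not a finite sum of Euler products.
\newblock {\em Proc. Amer. Math. Soc.}, 142:1943--1952, 2014.

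\end{thebibliography}

\end{document}
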